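\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{{\mathbb R}}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\Vn}{V_{\rm near}}
\newcommand{\Vf}{V_{\rm far}}
\newcommand{\one}{{\mathbf 1}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Density fitting for many-electron eigenfunctions]{Density fitting for exact\\ many-electron eigenfunctions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study $N$ electrons in the field of $M$ point nuclei in $\R^3$, with the full Coulomb interaction. We assume only that no unit ball carries more than $Z$ units of nuclear charge. The counterpart of a product of two eigenfunctions is the transition density
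$$\rho_{\Phi,\Phi'}(x)=N\int \Phi(x,x_2,\dots,x_N)\,\overline{\Phi'(x,x_2,\dots,x_N)}\,dx_2\cdots dx_N .$$
We show that, for all states within $\la^2$ of the ground state energy, these functions are recovered to accuracy $\e$ in $L^2$ of any unit cube from their values at
$$O_Z\bigl((\la^3+L)L^3\bigr)\ \text{ fixed points},\qquad L=\log(3\la/\e).$$
The constant does not depend on $N$, on $M$ or on the shape of the molecule. Hence the size of an auxiliary basis for the region around the nuclei is linear in the number of atoms and polylogarithmic in the accuracy. The same is true for products of Dyson orbitals. Along the way we prove that exact electron densities are bounded, and real analytic away from the nuclei, uniformly in the size of the system. The main tool is an operator inequality that controls the energy in any one unit ball by the excitation energy of the whole system.
\end{abstract}

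\maketitle

\section{Introduction}

Let $R_1,\dots,R_M\in\R^3$ be the positions of nuclei with charges $Z_a\ge1$, and suppose that
\begin{equation}\label{Z}
\sum_{|R_a-y|\le1}Z_a\le Z\qquad\text{for every }y\in\R^3 .
\end{equation}
The Hamiltonian of $N$ electrons is
$$H_N=\sum_{j=1}^N\bigl(-\Delta_j-V(x_j)\bigr)+\sum_{j<k}\frac1{|x_j-x_k|},\qquad V(x)=\sum_{a=1}^M\frac{Z_a}{|x-R_a|}.$$
It acts on antisymmetric functions of $N$ positions and spins, and its form domain consists of those in $H^1$. We write $E_N$ for the bottom of its spectrum and set $H_0=0$ on ${\mathbb C}$. Integrals over electron variables include the sum over spins. No relation between $N$ and the nuclear charge is assumed.

How many functions does it take to represent the pointwise products of the low-lying eigenfunctions? The question comes from density fitting \cite{Whitten} and its refinements, tensor hypercontraction \cite{HPM} and interpolative separable density fitting \cite{LY}. These methods expand products of orbitals in an auxiliary basis before computing their Coulomb interactions. In practice the basis grows linearly with the molecule and very slowly with the accuracy, see e.g.\ \cite{BKK,LY}.

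Lu and Steinerberger \cite{LS} and Lu, Sogge and Steinerberger \cite{LSS} gave an explanation in a model case. On a fixed smooth closed manifold, products of the first $n$ Laplacian eigenfunctions lie within $\e$ of a space of dimension $O_\delta(\e^{-\delta}n^{1+\delta})$ \cite{LSS}. The spectral resolution of such products was studied further by Wyman \cite{Wyman} and by Charron and Pagano \cite{CP}. A molecule differs from this model in three ways: the potential is singular, the electrons interact, and the relevant limit is $M,N\to\infty$.

For a fixed molecule the first two points are well understood. Fournais, M.\ and T.\ Hoffmann-Ostenhof and {\O}stergaard S{\o}rensen \cite{FHHS} proved that the electron density of an eigenfunction is real analytic away from the nuclei. Jecko \cite{Jecko} found another proof using the distortions of Hunziker \cite{Hunziker}, and \cite{FS} estimates the derivatives near the nuclei. The constants in these results depend on the system. Elliptic estimates see the total kinetic energy, and they do not prevent all of it from sitting in one place. In the other direction, the stability of matter \cite{DL,LT} and the theory of the thermodynamic limit \cite{HLS} give bounds of the right size in $N$, but only after summing over the whole system. Local bounds that are uniform in the size are known for simplified theories, such as models of Thomas--Fermi type \cite{CLL}.

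In this paper we prove such local bounds for $H_N$ itself, together with a uniform radius of analyticity. As far as we know, both are new even for the ground state density. They imply that density fitting with a basis of linear size converges at a stretched exponential rate for the exact Schr\"odinger equation.

\section{Main Results}

For $\la\ge1$ let $\cH_{N,\la}$ be the spectral subspace of $H_N$ for the interval $[E_N,E_N+\la^2]$. It contains all ground states and is in general infinite dimensional. For $\Phi,\Phi'\in\cH_{N,\la}$ and $\Theta\in\cH_{N-1,\la}$ put
\begin{align*}
\rho_{\Phi,\Phi'}(x)&=N\sum_\sigma\int\Phi(x,\sigma,X)\,\overline{\Phi'(x,\sigma,X)}\,dX,\\
\psi_{\Phi,\Theta}(x,\sigma)&=\sqrt N\int\Phi(x,\sigma,X)\,\overline{\Theta(X)}\,dX,
\end{align*}
where $X$ stands for the other $N-1$ electrons. The first function is the \emph{transition density}. It is the electron density when $\Phi=\Phi'$, and for $N=1$ it is the spin-summed product of $\Phi$ and $\overline{\Phi'}$. The second is a \emph{Dyson orbital}. These are the orbitals of the exact theory, and for independent electrons they reduce to one-particle eigenfunctions \cite{Ortiz}.

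Let $\cA_\la$ be the set of all transition densities and of all products $\psi(x,\sigma)\overline{\psi'(x,\sigma')}$ of two Dyson orbitals, formed from such states of norm at most one, for all values of $N$. Throughout, $C$, $c$ and the constants in $\lesssim$ \emph{depend only on $Z$}. A constant $C_\e$ may also depend on $\e$.

\begin{theorem}\label{thm1}
Let $Q$ be a unit cube, $\la\ge1$, $\e\in(0,1)$ and $L=\log(3\la/\e)$. There are points $x_1,\dots,x_\nu\in Q$ and piecewise polynomials $\zeta_1,\dots,\zeta_\nu$ on $Q$, with
\begin{equation}\label{count}
\nu\le C(\la^3+L)L^3,
\end{equation}
such that
\begin{equation}\label{fit}
\Bigl\|f-\sum_{\mu=1}^\nu f(x_\mu)\zeta_\mu\Bigr\|_{L^2(Q)}\le\e\qquad\text{for all } f\in\cA_\la .
\end{equation}
They are constructed explicitly from $\la$, $\e$, $Z$ and the positions of the nuclei.
\end{theorem}

The points within distance $R\ge1$ of the nuclei are covered by $O(MR^3)$ unit cubes. For fixed $\la$ and $R$, an auxiliary basis with $O(M\log^4(3/\e))$ elements therefore serves all the states at once. The factor $\la^3$ is the number of one-electron states per unit volume, so it plays the role of $n$ in \cite{LSS}. It cannot be lowered, see \S\ref{remarks}.

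Theorem \ref{thm1} follows from a regularity estimate. Let
$$r(x)=\min\bigl\{\la^{-1},\ \min_a|x-R_a|\bigr\}.$$

\begin{theorem}\label{thm2}
Every $f\in\cA_\la$ is real analytic away from the nuclei, and for all multi-indices $\alpha$
\begin{equation}\label{analytic}
|\partial^\alpha f(x)|\le C^{|\alpha|+1}\,|\alpha|!\;\la^2\,r(x)^{-1-|\alpha|}.
\end{equation}
\end{theorem}

The uniformity in $N$ and $M$ comes from an inequality that holds for all states. We state it for the unit ball at the origin. Since \eqref{Z} is translation invariant, it then holds around every point. Let $B_s=B(0,s)$. Fix smooth $\chi,\beta:\R^3\to[0,1]$ with $\chi=1$ on $B_1$, $\beta=1$ on $B_{20}$, and supports in $B_2$ and $B_{21}$, respectively. For a configuration $X=(x_k)$ write $\chi_k=\chi(x_k)$, $\beta_k=\beta(x_k)$ and
$$\cN=1+\sum_k(1+|x_k|^2)^{-2},\qquad \cN_\chi=\sum_k\chi_k^2,\qquad \cC=\sum_{j\ne k}\frac{\chi_j^2\chi_k^2}{|x_j-x_k|}.$$
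Split $V=\Vn+\Vf$, where $\Vn(x)=\sum_a\beta(R_a)Z_a|x-R_a|^{-1}$. The potential of the distant charges and the strength of their field are
$$W(x;X)=\sum_k\frac{1-\beta_k}{|x-x_k|}-\Vf(x),\qquad F(X)=|\nabla_xW(0;X)|+|\nabla_x^2W(0;X)|.$$
Finally, define the local kinetic energy and the excitation norm by
$$T(\Phi)=\sum_j\|\nabla_j(\chi_j\Phi)\|^2,\qquad \|\Phi\|_*^2=\langle\Phi,(H_N-E_N+1)\Phi\rangle .$$

\begin{theorem}\label{theorem3}
For every $N$ and every antisymmetric $\Phi\in H^1$,
\begin{equation}\label{local}
T(\Phi)+\bigl\langle\Phi,(\cN^2+\cC+F\cN_\chi)\Phi\bigr\rangle\le C\|\Phi\|_*^2 .
\end{equation}
\end{theorem}

To prove \eqref{local} we take a small fraction of the electrons out of $B_2$ and put them back into holes nearby where the potential is lower. The resulting state still has energy at least $E_N$. Moving a charge and invoking superharmonicity is a known device for classical Coulomb gases; see Lieb, Rougerie and Yngvason \cite{LRY} and the isotropic averaging of Thoma \cite{Thoma}. In the quantum problem one must also respect antisymmetry, pay kinetic energy for the choice of the holes, and deal with the fluctuating field of the distant electrons. The removal step is the usual geometric localization \cite{Sigal,Lewin}. Theorem \ref{thm2} then follows by the distortion method of \cite{Hunziker,Jecko}, carried out in the norm $\|\cdot\|_*$.

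\section{Proofs}

We first collect some elementary facts. By \eqref{Z}, the total charge in $\Vn$ and the sum $\sum_aZ_a(1+|R_a|)^{-4}$ are $O(1)$. The number of electrons in $B_{21}$ is $O(\cN)$. The function $W(\cdot\,;X)$ is harmonic in $B_{20}$, and termwise differentiation gives
\begin{equation}\label{W3}
|\nabla_x^3W(x;X)|\lesssim\cN
\end{equation}
for $x\in B_{16}$. The same bound holds for its holomorphic extension to the complex ball $|x|\le1$. For $x,x'\in B_{16}$, the gradients of $W(x;X)-W(x';X)$, $F$ and $\cN$ with respect to $x_k$ are $O((1+|x_k|)^{-3})$. Hence
\begin{equation}\label{gradX}
\bigl|\nabla_X\bigl(W(x;X)-W(x';X)\bigr)\bigr|^2+|\nabla_XF|^2+|\nabla_X\cN|^2\lesssim\cN .
\end{equation}
Hardy's inequality gives $\sum_j\|\chi_j|x_j-y|^{-1}\Phi\|^2\le4T(\Phi)$ for every $y\in\R^3$. Once Theorem \ref{theorem3} is known, it follows that for $0<s\le1$
\begin{equation}\label{hardy}
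\sum_j\|\one_{B_s}(x_j)\Phi\|^2\lesssim s^2\|\Phi\|_*^2,\qquad
\sum_j\|\chi_j\Vn(x_j)\Phi\|^2\lesssim\|\Phi\|_*^2 .
\end{equation}

\subsection{Proof of Theorem \ref{thm1} from Theorem \ref{thm2}}

\begin{proof}
We use a graded mesh, as in the $hp$ finite element method \cite{GB}. Call a cube \emph{regular} if its side is at most $\vartheta$ times the infimum of $r$ over it. Here $\vartheta=\vartheta(Z)$ is small. By \eqref{analytic} and Taylor's formula, on a regular cube each $f\in\cA_\la$ differs from a polynomial of degree less than $k$ by $O(4^{-k}\la^2/r(x))$. Interpolation at the $k^3$ tensor Chebyshev nodes of the cube reproduces this polynomial and has norm $O(k^3)$ on $L^\infty$. So the interpolation error is $O(2^{-k}\la^2/r(x))$.

Let $s<\vartheta/\la$. Starting from $Q$, divide a cube into eight equal cubes whenever it is not regular and its side exceeds $s$. A divided cube of side $\ell$ either has $\ell>\vartheta/\la$ or lies within $\ell/\vartheta$ of a nucleus. There are $O(\la^3)$ cubes of the first kind. There are $O(1)$ of the second kind for each $\ell$, because \eqref{Z} and $Z_a\ge1$ leave only $O(1)$ nuclei near $Q$. The final mesh thus has $O(\la^3+\log(1/s))$ cubes, and those that are not regular lie within $O(s)$ of a nucleus.

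Interpolate on the regular cubes and use zero on the others. We have $\int_Qr^{-2}\lesssim\la^2$, while the integral of $r^{-2}$ over the cubes that are not regular is $O(s)$. By \eqref{analytic} with $\alpha=0$, the error in $L^2(Q)$ is $O(2^{-k}\la^3+\la^2s^{1/2})$. Choosing $k=\lceil CL\rceil$ and $s=c\,\e^2\la^{-4}$ gives \eqref{count} and \eqref{fit}.
\end{proof}

\subsection{Proof of Theorem \ref{thm2} from Theorem \ref{theorem3}}

\begin{proof}
Translate so that the point under consideration, which is not a nucleus, is the origin. Put $\varrho=r(0)/2\le1/2$. Fix a smooth $\varphi:\R^3\to[0,1]$, supported in $B_1$ and equal to one on $B_{1/2}$. For a unit vector $e$ let
$$\xi(x)=\varrho\,\varphi(x/\varrho)\,e,\qquad \tau_t(x)=x+t\xi(x).$$
The field $\xi$ vanishes at the nuclei, and its Lipschitz constant is independent of $\varrho$. Fix an absolute constant $t_0\le1/10$ with $t_0\operatorname{Lip}(\xi)\le1/10$. For real $|t|\le t_0$ the operator
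$$(U_t\Phi)(x_1,\dots,x_N)=\prod_j\det D\tau_t(x_j)^{1/2}\;\Phi(\tau_tx_1,\dots,\tau_tx_N)$$
is unitary and preserves antisymmetry and $H^1$.

\smallskip
\emph{Step 1: the distorted forms.} Let $q_0$ be the form of $H_N-E_N$, and let $q_t(G,G')=q_0(U_t^{-1}G,U_t^{-1}G')$. One obtains $q_t$ from $q_0$ by evaluating the potentials at the points $\tau_tx_j$ and replacing $\nabla_j$ with
$$D\tau_t(x_j)^{-\top}\bigl(\nabla_j-b_t(x_j)\bigr),\qquad b_t=\tfrac12\nabla\log\det D\tau_t .$$
For $\Phi\in H^1$ we also have $\partial_tU_t\Phi=S_tU_t\Phi$ in $L^2$, where
$$S_t=\sum_j\Bigl(Y_t(x_j)\cdot\nabla_j+\tfrac12\operatorname{div}Y_t(x_j)\Bigr),\qquad Y_t=(D\tau_t)^{-1}\xi .$$
We claim that these expressions extend holomorphically to complex $|t|<t_0$, and that
\begin{equation}\label{forms}
|q_t(G,G')-q_0(G,G')|\lesssim\|G\|_*\|G'\|_*,\qquad |\langle S_tG,G'\rangle|\lesssim\varrho^2\|G\|_*\|G'\|_* .
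\end{equation}

The functions $D\tau_t^{-1}-I$, $\varrho b_t$, $Y_t/\varrho$ and $\operatorname{div}Y_t$ are holomorphic in $t$, bounded, and supported in $B_\varrho$. Since $\sum_j\|\one_{B_\varrho}(x_j)\nabla_jG\|^2\le T(G)$, the bounds for $S_t$ and for the kinetic part of $q_t-q_0$ follow from \eqref{local} and \eqref{hardy}.

For the potentials, note that $\tau_tx-\tau_tx'$ differs from $x-x'$ by a complex vector of length at most $|x-x'|/10$. So $|\tau_tx-\tau_tx'|^{-1}$ extends holomorphically in $t$ with modulus at most $2/|x-x'|$. This applies also when $x'$ is a nucleus. Only the electrons in $B_\varrho$ move. For such an electron $x_j$, split every other charge into parts with weights $\beta$ and $1-\beta$. The first parts change the energy by at most a constant times
$$\sum_{k\ne j}\frac{\beta_k}{|x_j-x_k|}+\Vn(x_j)\lesssim\sum_{k\ne j}\frac{\chi_k^2}{|x_j-x_k|}+\cN+\Vn(x_j).$$
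The second parts do not move. Together they change the energy by $W(\tau_tx_j;X)-W(x_j;X)$, which is $O(F+\cN)$ by \eqref{W3}. The total change is therefore bounded pointwise by a constant times
$$\cC+F\cN_\chi+\cN^2+\sum_j\chi_j^2\Vn(x_j).$$
Now \eqref{local}, \eqref{hardy} and the Cauchy--Schwarz inequality give \eqref{forms}.

Write $q_t=\sum_i t^iq^{(i)}$ and $S_t=\sum_i t^iS^{(i)}$. By Cauchy's estimates there is $K=K(Z)\ge1$ such that, for $i\ge1$,
\begin{equation}\label{cauchy}
|q^{(i)}(G,G')|\le K^i\|G\|_*\|G'\|_*,\qquad |\langle S^{(i-1)}G,G'\rangle|\le\varrho^2K^i\|G\|_*\|G'\|_* .
\end{equation}

\smallskip
\emph{Step 2: Taylor coefficients of $U_t\Phi$.} If $\Phi\in\cH_{N,\la}$, then $\widetilde\Phi=(H_N-E_N)\Phi$ lies in $\cH_{N,\la}$ and $\|\widetilde\Phi\|\le\la^2\|\Phi\|$. For real $t$ and all antisymmetric $G\in H^1$,
\begin{equation}\label{eq}
q_t(U_t\Phi,G)=\langle U_t\widetilde\Phi,G\rangle .
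\end{equation}
We first check that $t\mapsto U_t\Phi$ is smooth near $t=0$ with values in $H^1$. The constants in this paragraph may depend on the system. The operator $A_t:H^1\to H^{-1}$ defined by the form $q_t+\langle\cdot,\cdot\rangle$ is analytic in $t$ and invertible for small $t$, and $U_t\Phi=A_t^{-1}U_t(\widetilde\Phi+\Phi)$. Suppose that $U_t\Phi$ is of class $C^k$ in $L^2$ for all $\Phi\in\cH_{N,\la}$, which is true for $k=0$. By this formula it is of class $C^k$ in $H^1$. Since $\partial_tU_t\Phi=S_tU_t\Phi$, it is then of class $C^{k+1}$ in $L^2$. The same induction shows that the Taylor coefficients $\Phi_k=\frac1{k!}\partial_t^kU_t\Phi|_{t=0}\in H^1$ depend boundedly on $\Phi$.

The following suprema over the unit ball of $\cH_{N,\la}$ are therefore finite:
$$a_k=\sup\|\Phi_k\|_*,\qquad a'_k=\sup\|\Phi_k\|.$$
Put $s_k=\sum_{i=1}^kK^ia_{k-i}$. For $k\ge1$, comparing coefficients in \eqref{eq} and in $\partial_tU_t\Phi=S_tU_t\Phi$ gives
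$$q_0(\Phi_k,G)=\langle\widetilde\Phi_k,G\rangle-\sum_{i=1}^kq^{(i)}(\Phi_{k-i},G),\qquad k\Phi_k=\sum_{i=1}^kS^{(i-1)}\Phi_{k-i}.$$
Test both identities against $\Phi_k$ and use \eqref{cauchy}. This yields
$$a_k^2\le(1+\la^2)(a_k')^2+a_ks_k,\qquad (a'_k)^2\le\varrho^2a_ks_k .$$
Since $(1+\la^2)\varrho^2\le1$, we get $a_k\le2s_k$. Starting from $a_0\le2\la$ and $a_0'\le1$, induction and $\la\varrho\le1/2$ give
\begin{equation}\label{ak}
a_k\le2\la(3K)^k,\qquad a'_k\le(3K)^k .
\end{equation}

\smallskip
\emph{Step 3: conclusion.} On $B_{\varrho/2}$ the map $\tau_t$ is the translation by $t\varrho e$. Changing variables in the other electrons, we find for $x\in B_{\varrho/2}$ that
$$\rho_{\Phi,\Phi'}(x+t\varrho e)=\rho_{U_t\Phi,U_t\Phi'}(x),\qquad \psi_{\Phi,\Theta}(x+t\varrho e,\sigma)=\psi_{U_t\Phi,U_t\Theta}(x,\sigma).$$
By the Cauchy--Schwarz inequality and \eqref{hardy},
$$\|\rho_{G,G'}\|_{L^1(B_\varrho)}\lesssim\varrho^2\|G\|_*\|G'\|_*,\qquad \|\psi_{G,G''}\|_{L^2(B_\varrho)}\lesssim\varrho\|G\|_*\|G''\| .$$
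Differentiate $k$ times at $t=0$ and use \eqref{ak}, for both $N$ and $N-1$ electrons. For states of norm at most one we obtain
\begin{align*}
\|\partial_e^k\rho_{\Phi,\Phi'}\|_{L^1(B_{\varrho/2})}&\le C^{k+1}k!\,\la^2\varrho^{2-k},\\
\|\partial_e^k\psi_{\Phi,\Theta}\|_{L^2(B_{\varrho/2})}&\le C^{k+1}k!\,\la\,\varrho^{1-k}.
\end{align*}
The direction $e$ is arbitrary. By the polarization identity the same bounds hold for all mixed derivatives of order $k$, up to a factor $k^k/k!\le3^k$. The embeddings $W^{4,1}\subset L^\infty$ and $W^{2,2}\subset L^\infty$, scaled to $B_{\varrho/2}$, now give \eqref{analytic} for transition densities, and
$$|\partial^\alpha\psi_{\Phi,\Theta}(0,\sigma)|\le C^{|\alpha|+1}|\alpha|!\,\la\,r(0)^{-1/2-|\alpha|}.$$
Leibniz's rule then gives \eqref{analytic} for products of two Dyson orbitals.
\end{proof}

\subsection{Proof of Theorem \ref{theorem3}}

We shall use the IMS formula in the following form. If real Lipschitz functions satisfy $\sum_\iota\theta_\iota^2=1$, then
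\begin{equation}\label{IMS}
\sum_\iota\|\nabla(\theta_\iota G)\|^2=\|\nabla G\|^2+\sum_\iota\bigl\||\nabla\theta_\iota|\,G\bigr\|^2 .
\end{equation}
The sum may be replaced by an integral.

Fix $\e\in(0,1)$ and $n\ge1$. With $c_2\in(0,1)$ to be chosen, put
$$\delta=c_2(\e^2/n)^{1/3},\qquad v(x)=1/\max\{|x|,\delta\}.$$
The function $v$ is superharmonic. For a configuration $X$ of any number of electrons define
\begin{gather*}
U(x;X)=W(x;X)+\sum_k\beta_kv(x-x_k),\qquad \Gamma(x;X)=\frac12\sum_k\chi_k^2v(x-x_k),\\
\Lambda(x;X)=U(x;X)-\Gamma(x;X)-c_1\e F(X)+2\e n .
\end{gather*}
Thus $U$ is the regularized potential felt by an additional electron, without the nearby nuclei. The first lemma finds many places where it is low.

\begin{lemma}\label{holes}
There are $c_0,c_1>0$, depending only on $Z$ and not on $c_2$, with the following property. If $\cN(X)\le2n$ and $z\in B_2$, then
$$\bigl|\{y\in B(z,12):\ U(y;X)\le\Lambda(z;X)\}\bigr|\ge c_0\e^2 .$$
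\end{lemma}

\begin{proof}
Averages, denoted by a bar, and norms refer to normalized measure on $B(z,12)$. The average of $W$ is $W(z)$, and that of $v(\cdot-x_k)$ is at most $v(z-x_k)$. If $x_k\in B_2$, then $v(z-x_k)\ge1/4$, while the average is at most $\overline{|\cdot-z|^{-1}}=1/8$. Hence
\begin{equation}\label{mean}
\overline U\le U(z)-\Gamma(z).
\end{equation}

Let $P$ be the Taylor polynomial of $W$ at the origin of degree two. By \eqref{W3} and $\|v(\cdot-x_k)\|_2\lesssim1$, we have $\|U-P\|_2\lesssim n$. The quantities $F$, $\|P-\overline P\|_1$ and $\|P-\overline P\|_2$ are norms on the quadratic polynomials modulo constants. So they are comparable, uniformly in $z\in B_2$. With $u=U-\overline U$ and $\mu=\|u\|_1$, it follows that
$$F\le C_1(\mu+n),\qquad \|u\|_2\lesssim\mu+n .$$
Let $w=(\e n-u)_+$. Since $u$ has average zero, $\overline w\ge\max\{\e n,\mu/2\}$, and therefore $\|w\|_2\lesssim\overline w/\e$. By the Paley--Zygmund inequality, $w\ge\overline w/2$ on a set of measure at least $c_0\e^2$. On that set
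$$u\le\e n-\frac\mu4\le\e n-\frac\e4\Bigl(\frac F{C_1}-n\Bigr)\le2\e n-\frac{\e F}{4C_1}.$$
Together with \eqref{mean}, this proves the lemma with $c_1=1/(4C_1)$.
\end{proof}

The second lemma bounds the cost of adding $m$ electrons.

\begin{lemma}\label{insert}
Let $c_2=c_2(Z)$ be small enough. Let $0\le m\le\min\{N,25n\}$ and $z_1,\dots,z_m\in B_2$. If $\Theta\in H^1$ is an antisymmetric function of $N-m$ electrons which vanishes where $\cN>n$, then
$$\Bigl\langle\Theta,\Bigl(H_{N-m}-E_N+\sum_{j=1}^m\Lambda(z_j;X)\Bigr)\Theta\Bigr\rangle\ge-\bigl(\e nm+C_\e(m^2+mn^{2/3})\bigr)\|\Theta\|^2 .$$
\end{lemma}

\begin{proof}
We work on the set $\{\cN(X)<2n\}$ and choose positions $y_1,\dots,y_m$ for the new electrons one after another. Given $y_1,\dots,y_{j-1}$, let $D_j$ be the set of $y\in B(z_j,12)$ such that
$$|y-y_i|\ge2\delta\quad(i<j),\qquad \sum_{i<j}\frac1{|y-y_i|}\le C_2\e^{-2}m .$$
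This set does not depend on $X$. With $\kappa(s)=\min\{1,s_+\}$, put
$$f_j(y;X)=\one_{D_j}(y)\;\kappa\Bigl(\frac{\dist(y,X)}\delta-1\Bigr)\;\kappa\Bigl(1+\frac{\Lambda(z_j;X)-U(y;X)}{\e n}\Bigr),$$
where $\dist(y,X)=\min_k|y-x_k|$. This is a symmetric function of $X$.

The points of $B(z_j,12)$ within $2\delta$ of some $x_k$ or $y_i$ have measure $O(n\delta^3)=O(c_2^3\e^2)$. By Markov's inequality, the last condition in the definition of $D_j$ excludes measure $O(\e^2/C_2)$. Choose $c_2$ small and $C_2$ large. Then Lemma \ref{holes} shows that $f_j(\cdot\,;X)=1$ on a set of measure at least $c_0\e^2/2$.

Next, $|\nabla_X\dist(y,X)|\le1$. By \eqref{gradX} and $|\nabla v|\le\delta^{-2}$,
$$\bigl|\nabla_X\bigl(\Lambda(z_j;X)-U(y;X)\bigr)\bigr|^2\lesssim n\delta^{-4}.$$
Hence $|\nabla_Xf_j|^2\lesssim\delta^{-2}+\e^{-2}n^{-1}\delta^{-4}\le C_\e n^{2/3}$. The normalized function $\theta_j=f_j/\|f_j\|_{L^2(dy)}$ therefore satisfies
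$$\int\theta_j^2\,dy=1,\qquad \int|\nabla_X\theta_j|^2\,dy\le\frac{\int|\nabla_Xf_j|^2\,dy}{\int f_j^2\,dy}\le C_\e n^{2/3}.$$
For ${\mathbf y}=(y_1,\dots,y_m)$ let $\theta_{\mathbf y}(X)=\prod_j\theta_j(y_j;X)$. Integrate in the order $y_m,\dots,y_1$. The cross terms in $|\nabla_X\theta_{\mathbf y}|^2$ drop out because $\int\theta_j\nabla_X\theta_j\,dy_j=0$. We get
\begin{equation}\label{fisher}
\int\theta_{\mathbf y}^2\,d{\mathbf y}=1,\qquad \int|\nabla_X\theta_{\mathbf y}|^2\,d{\mathbf y}\le C_\e mn^{2/3}.
\end{equation}

Fix ${\mathbf y}$ for which $\Theta_{\mathbf y}=\theta_{\mathbf y}\Theta$ is not zero. The balls $B(y_j,\delta)$ are disjoint, and $\Theta_{\mathbf y}$ vanishes whenever one of its electrons lies in one of them. Let $g_j$ be the normalized Dirichlet ground state of $B(y_j,\delta)$, with spin up and extended by zero. Antisymmetrize $g_1\otimes\dots\otimes g_m\otimes\Theta_{\mathbf y}$. Different assignments of electrons to the balls give terms with essentially disjoint supports. The antisymmetrized function thus has the same Rayleigh quotient as the product, and this quotient is at least $E_N$.

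Each $g_j$ is radial, so Newton's theorem lets us evaluate at $y_j$ its interaction with the other electrons and with $\Vf$. The attraction $-\Vn$ is negative and may be dropped. This gives
$$0\le\Bigl\langle\Theta_{\mathbf y},\Bigl(H_{N-m}-E_N+\frac{m\pi^2}{\delta^2}+\sum_jU(y_j;X)+\sum_{i<j}\frac1{|y_i-y_j|}\Bigr)\Theta_{\mathbf y}\Bigr\rangle .$$
Where $\theta_{\mathbf y}\ne0$ we have $U(y_j;X)\le\Lambda(z_j;X)+\e n$, and the last sum is at most $C_2\e^{-2}m^2$. Integrating in ${\mathbf y}$ and using \eqref{IMS} and \eqref{fisher} proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem3}]
\emph{Step 1: removing electrons.} Suppose first that $\Phi$ vanishes where $\cN>n$. Let $0<p\le1/2$, and for $J\subset\{1,\dots,N\}$ put
$$\omega_J=\prod_{j\in J}\sqrt p\,\chi_j\prod_{k\notin J}\sqrt{1-p\chi_k^2}.$$
Then $\omega_J^2$ is the probability of the set $J$ when each electron is selected independently with probability $p\chi_j^2$. In particular $\sum_J\omega_J^2=1$. Also $\sum_J|\nabla\omega_J|^2\lesssim p\,\cN$.

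On the support of $\omega_J\Phi$ the selected electrons lie in $B_2$, so $m=|J|\le25n$. The configuration $X'$ of the remaining electrons has $\cN(X')\le n$, and it has the same $W$ and $F$ as the full configuration. Dropping the repulsion among the selected electrons, we have
$$H_N\ge H_{N-m}+\sum_{j\in J}\Bigl(-\Delta_j-\Vn(x_j)+W(x_j;X')+\sum_{k\notin J}\frac{\beta_k}{|x_j-x_k|}\Bigr),$$
where $H_{N-m}$ acts on $X'$. The function $\omega_J\Phi$ is antisymmetric in $X'$. We may therefore apply Lemma \ref{insert} for fixed values of the selected variables, taking their positions as the points $z_j$. Since $v(x)\le1/|x|$ and $\beta\ge\chi^2$,
$$W(x_j;X')+\sum_{k\notin J}\frac{\beta_k}{|x_j-x_k|}-\Lambda(x_j;X')\ge\frac12\sum_{k\notin J}\frac{\chi_k^2}{|x_j-x_k|}+c_1\e F-2\e n .$$
Note that the potential $W$, which can be very large, has cancelled. Moreover $-\frac12\Delta-\Vn\ge-C$, since the total charge in $\Vn$ is bounded. Thus, as forms evaluated on $\omega_J\Phi$,
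$$H_N-E_N\ge\sum_{j\in J}\Bigl(-\frac12\Delta_j+\frac12\sum_{k\notin J}\frac{\chi_k^2}{|x_j-x_k|}+c_1\e F-3\e n\Bigr)-C_\e(m^2+mn^{2/3}).$$

Now sum over $J$. The kinetic terms add up to
$$\sum_J\sum_{j\in J}\|\nabla_j(\omega_J\Phi)\|^2=p\,T(\Phi).$$
For $j\ne k$, the probability that $j\in J$ and $k\notin J$ is at least $p\chi_j^2/2$. The mean of $m$ is $p\cN_\chi\lesssim pn$, and the mean of $m^2$ is $O(pn+p^2n^2)$. By \eqref{IMS},
\begin{multline*}
\frac1p\langle\Phi,(H_N-E_N)\Phi\rangle\ge\frac12T(\Phi)+\Bigl\langle\Phi,\Bigl(\frac14\cC+c_1\e F\cN_\chi\Bigr)\Phi\Bigr\rangle\\
-\bigl(C\e n^2+C_\e pn^2+C_\e n^{5/3}\bigr)\|\Phi\|^2 .
\end{multline*}
Choose $p=p(\e,Z)$ so that $C_\e p\le\e$, and absorb the term $n^{5/3}$ by Young's inequality. We obtain
\begin{equation}\label{fixedn}
T(\Phi)+\langle\Phi,(\cC+\e F\cN_\chi)\Phi\rangle\le C_\e\|\Phi\|_*^2+C\e n^2\|\Phi\|^2 .
\end{equation}
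It is essential that the last constant $C$ does not depend on $\e$.

\smallskip
\emph{Step 2: general states.} Take a smooth partition $\sum_{l\ge0}\phi_l^2=1$ on $[1,\infty)$, with $\phi_l$ supported in $[2^{l-1},2^{l+1}]$ and $|\phi_l'|\lesssim2^{-l}$. By \eqref{gradX},
\begin{equation}\label{dyadic}
\sum_l|\nabla_X\phi_l(\cN)|^2\lesssim1 .
\end{equation}
Apply \eqref{fixedn} to $\phi_l(\cN)\Phi$ with $n=2^{l+1}$ and sum over $l$ using \eqref{IMS}. This gives, for every $\Phi$,
\begin{equation}\label{almost}
T(\Phi)+\langle\Phi,(\cC+\e F\cN_\chi)\Phi\rangle\le C_\e\|\Phi\|_*^2+C\e\langle\Phi,\cN^2\Phi\rangle .
\end{equation}

\smallskip
\emph{Step 3: absorbing the last term.} Let $\cN_y$ and $\cN_{\chi,y}$ denote $\cN$ and $\cN_\chi$ centered at $y\in\R^3$. Put
$$I=\sup_y\langle\Phi,\cN_y^2\Phi\rangle,$$
which is finite because $\cN_y\le N+1$. Points of $B_2$ are at distance at most $4$ from each other, so $\cN_\chi^2\le4\cC+\cN_\chi$, and hence $\cN_\chi^2\le8\cC+1$. Applying \eqref{almost} around $y$, we get
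$$\langle\Phi,\cN_{\chi,y}^2\Phi\rangle\le C_\e\|\Phi\|_*^2+C\e I\qquad\text{for all }y .$$
The unit balls centered at the points of $y+{\mathbb Z}^3$ cover $\R^3$. By the Cauchy--Schwarz inequality,
$$\cN_y^2\lesssim1+\sum_{k\in{\mathbb Z}^3}(1+|k|)^{-4}\cN_{\chi,y+k}^2 .$$
Therefore $I\le C_\e\|\Phi\|_*^2+C\e I$. Fix $\e=\e(Z)$ so small that $C\e\le1/2$. Then $I\lesssim\|\Phi\|_*^2$, and \eqref{almost} becomes \eqref{local}.
\end{proof}

\subsection{Some Remarks}\label{remarks}

The factor $\la^3$ in \eqref{count} is needed already for $N=1$. Fix the nuclei and a small $\eta>0$, and let $\la$ be large. The cube $Q$ contains $k\ge c_\eta\la^3$ normalized bump functions $u_i$ with disjoint supports and $\|\nabla u_i\|^2+|E_1|\le\eta\la^2$. The projection $\Phi_i$ of $u_i$ onto $\cH_{1,\la}$ satisfies $\|u_i-\Phi_i\|^2\le\eta$. So $\rho_{\Phi_i,\Phi_i}$ is within $1/4$ of $|u_i|^2$ in $L^1$. Suppose that a space approximates each of these densities to within $1/4$ in $L^2(Q)$, and hence in $L^1(Q)$. Integrate the approximants over the $k$ supports. The resulting vectors lie within $1/2$ of the standard basis of ${\mathbb C}^k$ in the $\ell^1$ norm, so they are linearly independent. The space thus has dimension at least $c_\eta\la^3$. We do not know the optimal power of $L$.

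Theorem \ref{thm1} is stated cube by cube for a reason. Once $E_N+\la^2$ exceeds the ionization threshold, $\cH_{N,\la}$ contains states with an electron localized arbitrarily far away. No finite dimensional space then works on all of $\R^3$.

The parameter $\la^2$ is the total excitation energy. The results cover bounded excitations of an arbitrarily large system, but they give no uniform bound at positive temperature. They also concern the exact Hamiltonian only. The trial states in Lemma \ref{insert} are not Slater determinants, so the proof does not apply to Hartree--Fock minimizers.

\section{Approximation in the Coulomb norm}

The fitted functions are ultimately used in the integrals
$$(f|g)_\Omega=\int_\Omega\int_\Omega\frac{f(x)\overline{g(y)}}{|x-y|}\,dx\,dy .$$
For products of Dyson orbitals these are the four-center repulsion integrals. The quantity $(f|f)_\Omega^{1/2}$ is a multiple of the $\dot H^{-1}$ norm of $\one_\Omega f$. The long range of the kernel causes no loss in the error per unit volume. It causes only a logarithmic loss if one asks for a small absolute error in the form used in tensor hypercontraction.

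\begin{theorem}\label{thm6}
Let $\Omega$ be a finite union of unit cubes of the integer lattice, $\la\ge1$ and $\e\in(0,1)$.
\begin{enumerate}
\item[(i)] With $L=\log(3\la/\e)$, there is a space $B\subset L^2(\Omega)$ of dimension at most $C|\Omega|(\la^3+L)L^3$ whose orthogonal projection $\Pi$ satisfies
$$(f-\Pi f\,|\,f-\Pi f)_\Omega\le\e^2|\Omega|\qquad\text{for all } f\in\cA_\la .$$
\item[(ii)] With $L'=\log(3\la|\Omega|/\e)$, there are at most $C|\Omega|(\la^3+L')L'^3$ points $x_\mu$ and a matrix $(G_{\mu\mu'})$ such that
$$\Bigl|(f|g)_\Omega-\sum_{\mu,\mu'}f(x_\mu)\,G_{\mu\mu'}\,\overline{g(x_{\mu'})}\Bigr|\le\e\qquad\text{for all } f,g\in\cA_\la .$$
\end{enumerate}
\end{theorem}

\begin{proof}
For (i), let $B$ be spanned by the indicator functions of the unit cubes and the functions $\zeta_\mu$ that Theorem \ref{thm1} provides on each of them, with accuracy $c\e$. Then $h=\one_\Omega(f-\Pi f)$ has mean zero on each unit cube, and $\|h\|_2\le c\e|\Omega|^{1/2}$. Poincar\'e's inequality on the cubes gives $|\langle h,u\rangle|\lesssim\|h\|_2\|\nabla u\|_2$ for all test functions $u$. Thus $(h|h)_\Omega=4\pi\|h\|_{\dot H^{-1}}^2\lesssim\|h\|_2^2$, which proves (i).

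For (ii), apply Theorem \ref{thm1} on each cube with accuracy $\e'$, and put $G_{\mu\mu'}=(\zeta_\mu|\zeta_{\mu'})_\Omega$. By Schur's test the Coulomb kernel has norm $O(|\Omega|^{2/3})$ on $L^2(\Omega)$. By \eqref{analytic}, $\|f\|_{L^2(\Omega)}\lesssim\la^3|\Omega|^{1/2}$. The error is therefore $O(\e'\la^3|\Omega|^{5/3})$, and we take $\e'=c\,\e\la^{-3}|\Omega|^{-5/3}$.
\end{proof}

\section{Results for large systems}

We close with two more consequences of \S3. The first extends the bound on the density to the nuclei, where \eqref{analytic} degenerates. Its proof is a local version of the differential inequality of M.\ and T.\ Hoffmann-Ostenhof \cite{HO}.

\begin{theorem}\label{thm7}
Let $\Phi\in\cH_{N,\la}$ with $\|\Phi\|=1$. Then
\begin{equation}\label{sup}
\|\rho_{\Phi,\Phi}\|_{L^\infty(\R^3)}\le C\la^3 .
\end{equation}
If $\Phi$ is an eigenfunction, the probability of finding at least $k$ electrons in a given unit ball is at most $\exp(C\la^{3/2}-ck^{3/2})$.
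\end{theorem}

\begin{proof}
Use Lemma \ref{insert} with $m=1$, $\e=1/2$ and $z_1=x\in B_2$, and remove the restriction $\cN\le n$ by \eqref{IMS} and \eqref{dyadic}. On antisymmetric functions of $N-1$ electrons this gives
\begin{equation}\label{Kx}
K(x):=H_{N-1}-E_N+\sum_k\frac1{|x-x_k|}-\Vf(x)\ge-C\cN .
\end{equation}
Regard $f(x)=\sqrt N\,\Phi(x,\cdot)$ as a function of $x$ with values in the Hilbert space of all other variables. Define $\widetilde f$ in the same way from $\widetilde\Phi=(H_N-E_N)\Phi$. Then $(-\Delta_x-\Vn+K(x))f=\widetilde f$ weakly, and $u=\|f\|$ is the square root of $\rho_{\Phi,\Phi}$.

Let $u_\eta=(u^2+\eta)^{1/2}$ and $0\le\phi\in C_c^\infty(B_1)$. Since $|\nabla u_\eta|\le\|\nabla f\|$, we have
$$\operatorname{Re}\langle\nabla(\phi f/u_\eta),\nabla f\rangle\ge\nabla\phi\cdot\nabla u_\eta .$$
Test the equation against $\phi f/u_\eta$, use \eqref{Kx}, and let $\eta\to0$. In the sense of distributions,
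$$-\Delta u\le g:=\Vn u+C\|\cN f\|+\|\widetilde f\|\qquad\text{in }B_1 .$$
Put $s=1/\la$. After subtracting the Newtonian potential of $g\one_{B_s}$, the mean value inequality gives
$$\|u\|_{L^\infty(B_{s/2})}\lesssim s^{-3/2}\|u\|_{L^2(B_s)}+s^{1/2}\|g\|_{L^2(B_s)} .$$
By \eqref{hardy}, the $L^2(B_s)$ norms of $u$, $\Vn u$ and $\|\widetilde f\|$ are $O(1)$, $O(\la)$ and $O(\la^2)$, respectively. The square of the $L^2(B_s)$ norm of $\|\cN f\|$ is $O(\langle\Phi,\cN^3\Phi\rangle)$. By \eqref{local} and \eqref{gradX},
$$\langle\Phi,\cN^3\Phi\rangle\lesssim\|\cN^{1/2}\Phi\|_*^2=\operatorname{Re}\langle\cN\Phi,\widetilde\Phi+\Phi\rangle+\bigl\||\nabla\cN^{1/2}|\,\Phi\bigr\|^2\lesssim\la^3 .$$
Hence $u\lesssim\la^{3/2}$ near the origin. The origin is arbitrary, so \eqref{sup} follows.

Now let $\Phi$ be an eigenfunction and $w=\exp(\gamma\cN^{3/2})$. This weight is bounded for fixed $N$, and $|\nabla w|\lesssim\gamma\cN w$ by \eqref{gradX}. By \eqref{local} and the eigenvalue equation,
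$$\|\cN w\Phi\|^2\lesssim\|w\Phi\|_*^2\le2\la^2\|w\Phi\|^2+C\gamma^2\|\cN w\Phi\|^2 .$$
For small $\gamma=\gamma(Z)$ we obtain $\|\cN w\Phi\|^2\le C_3\la^2\|w\Phi\|^2$. The region $\cN^2>2C_3\la^2$ therefore carries at most half of $\|w\Phi\|^2$, and so $\|w\Phi\|^2\le\exp(C\la^{3/2})$. Since $\cN\ge k/4$ when $B_1$ contains $k$ electrons, Markov's inequality completes the proof.
\end{proof}

In particular, consider an infinite set of nuclei satisfying \eqref{Z}, such as a crystal or an amorphous solid. Take any sequence of finite clusters exhausting it, with any numbers of electrons for which ground states exist. By Theorems \ref{thm2} and \ref{thm7} and the Arzel\`a--Ascoli theorem, the ground state densities have a subsequence that converges with all derivatives, locally uniformly away from the nuclei. The limit is bounded, it is real analytic away from the nuclei, and it obeys \eqref{fit} with the same number of points per unit volume.

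\end{document}
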